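\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\newcommand{\ORD}{\mathrm{ORD}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}[1]{\par\medskip\noindent{\sc #1.}\ }
\newcommand{\step}[1]{\par\smallskip{\it #1.}\ }
\newcommand{\done}{\hfill$\dashv$\par\medskip}
\newcommand{\rf}{\par\smallskip\noindent}

\begin{document}

\begin{center}{\bf The Strength of the Periodicity Conjecture}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

Friedman [98] proved that if $0^\#$ exists and $\ORD$ is $\omega+\omega$-Erd\H os, then every $L$-forcing with a generic has a periodic generic, definable in a set-generic extension of $L[0^\#]$. He asked whether $0^\#$ alone is enough. We show that it is not, for either half of the conclusion, and we identify the partition property that is needed. This property asks only for finite homogeneous sets and is weaker than being $\omega$-Erd\H os. It implies Friedman's conclusion, and over $L[0^\#]$ it is equivalent to that conclusion when both are asserted in all set-generic extensions. In any universe with $0^\#$, his Periodicity Conjecture follows from a stationary class of weakly Ramsey cardinals and implies a stationary class of completely ineffable cardinals.

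We work in G\"odel--Bernays class theory with global choice, and assume throughout that $0^\#$ exists. The Silver indiscernibles are $I=\la i_\alpha\mid\alpha\in\ORD\ra$. An {\it $L$-forcing} is a tame (that is, ZFC-preserving) class forcing $P$ definable over an amenable $\la L,A\ra$. Such forcings satisfy the forcing theorem; see Friedman [00]. We first recall the notions of Friedman [98].

\hd{Definition} For $\lambda>0$ let $I_{\lambda_0,\lambda}=\{i_{\lambda_0+\lambda\cdot\beta}\mid\beta\in\ORD\}$. A $P$-generic $G$ is {\it $\lambda_0,\lambda$-periodic} if the members of $I_{\lambda_0,\lambda}$ are indiscernible in $\la L[G],\in,G,A\ra$. We call $P$ {\it $\lambda_0,\lambda$-periodic} if it has such a generic, and {\it almost} $\lambda_0,\lambda$-periodic if it has one in a set-generic extension of $V$. We call $P$ {\it almost relevant} if some $P$-generic is definable in a set-generic extension of $L[0^\#]$.

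\hd{Periodicity Conjecture (Friedman)} Every $L$-forcing with a generic is almost $\lambda_0,\lambda$-periodic for some $\lambda_0$ and some countable $\lambda$.

\medskip
Here is the partition property. We identify finite sets of ordinals with increasing sequences.

\hd{Definition} Let $C$ be CUB in $\ORD$. An ordinal-valued function $f$ on the finite subsets of $C$ of size at least $2$ is {\it $2$-regressive} if always $f(\alpha_0,\alpha_1,\dots,\alpha_n)<\alpha_1$. A set $X\subseteq C$ is {\it homogeneous} for $f$ if for $a,b\subseteq X$ of the same size,
\[ \min a=\min b\ \text{ or }\ f(a)<\min a\quad\Longrightarrow\quad f(a)=f(b).\]
The {\it trace} of $\{\alpha_0<\dots<\alpha_n\}$ is $\la f(\alpha_0,\dots,\alpha_k)\mid 1\le k\le n\ra$. The {\it $\gamma$-pattern} of a finite sequence of ordinals consists of its length, the order relations between its entries, and the positions and values of its entries below $\gamma$.

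$\ORD$ is {\it finitely Erd\H os over $\gamma$} if for all such $C$ and $f$ there are ordinals $v_1,v_2,\dots$ such that each $\la v_1,\dots,v_n\ra$ has the $\gamma$-pattern of the trace of some homogeneous set. $\ORD$ is {\it finitely Erd\H os} if this holds for every $\gamma$.

\medskip
The homogeneous sets for different $n$ may be unrelated. Only their patterns must fit together, with a wellfounded limit.

Recall from Gitman [11] that $\kappa$ is {\it weakly Ramsey} if each subset of $\kappa$ lies in a transitive $M\models\mathrm{ZFC}^-$ of size $\kappa$, with $\kappa\in M$, for which there is a weakly amenable normal $M$-ultrafilter on $\kappa$ with wellfounded ultrapower. Such cardinals are limits of completely ineffable cardinals (Gitman [11]), and they occur below the least $\omega$-Erd\H os cardinal (Gitman--Schindler [18]).

\hd{Proposition 1} {\it $\ORD$ is finitely Erd\H os if it is $\omega$-Erd\H os, and also if the weakly Ramsey cardinals are stationary. If $\kappa$ is weakly Ramsey then $\la V_\kappa,V_{\kappa+1}\ra\models\ORD$ is finitely Erd\H os.}

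\pf{Proof} If $\ORD$ is $\omega$-Erd\H os then $C$ contains a good set of $\Sigma_1$ indiscernibles for $f$ of ordertype $\omega$ (see the Fact in Friedman [98]). This set is homogeneous, and the $v_n$ can be read off its initial segments.

Let $\kappa>\gamma$ be a weakly Ramsey limit point of $C$. Take $M$ containing $V_\kappa$ and the restrictions of $C,f$ to $\kappa$, with ultrafilter $U$. Rowbottom's argument gives $f_k\in M$ and $H_k\in U$ with $f(a)=f_k(\min a)$ on $[H_k]^{k+1}$. By normality we may assume that $f_k$ is either constant or nowhere regressive on $H_k$. The ordinals $v_k=[f_k]_U$ are as required, and they can be replaced by ordinals below $\gamma+\omega_1$ with the same patterns. \done

\hd{Theorem 2} {\it Suppose that $\ORD$ is finitely Erd\H os and that the $L$-forcing $P$ has a generic. Then $P$ is $\lambda_0,\lambda$-periodic for some $\lambda_0$ and some countable $\lambda$, and a $\lambda_0,\lambda$-periodic generic is definable in a set-generic extension of $L[0^\#]$. If $A=\emptyset$ and $P$ is defined from countable ordinals, it suffices that $\ORD$ be finitely Erd\H os over $\omega$.}

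\medskip
Note that a periodic generic is obtained in $V$ itself. By Proposition 3 of Friedman [98], $P$ is also almost codable. The next result shows that the hypothesis is the right one.

\hd{Theorem 3} {\it Assume $V=L[0^\#]$.

(a) The Periodicity Conjecture holds for the forcings definable in $L$ from countable ordinals iff $\ORD$ is finitely Erd\H os over $\omega$.

(b) The Periodicity Conjecture holds in every set-generic extension iff $\ORD$ is finitely Erd\H os in every set-generic extension.}

\medskip
Without any assumption on $V$, a single forcing gives a nearby lower bound.

\hd{Theorem 4} {\it There is an $L$-forcing $P$, definable in $L$ without parameters, such that:

(a) $P$ is not almost $\lambda_0,\lambda$-periodic for any $\lambda_0,\lambda$;

(b) if some CUB class contains no completely ineffable cardinal, then $P$ has a generic.}

\medskip
So the Periodicity Conjecture fails in $L[0^\#]$, cut off at its first inaccessible if it has one. This gives a negative answer to Question (a) of Friedman [98]. The weaker conclusion of almost relevance cannot be proved from $0^\#$ either.

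\hd{Corollary 5} {\it If {\rm ZFC} $+$ ``$0^\#$ and an $\omega$-Erd\H os cardinal exist'' is consistent, then there is a model of {\rm ZFC} $+$ ``$0^\#$ exists'' in which the forcing of Theorem 4 has a definable generic but is not almost relevant.}

\hd{Remark} The proof of Theorem 2 follows the plan of Friedman [98], which uses the Covering Theorem to arrange the indiscernibles needed by a generic into repeating blocks. We apply Covering before homogenizing, and this removes the need for infinite homogeneous sets.

The closest precedent for Theorem 4 is Friedman [02]. There it is shown, by reverse Easton iteration, that an inner model of GCH without $0^\#$ need not have a cardinal $\kappa$ which is $\kappa$-Mahlo. The bare unprovability of the Periodicity Conjecture may well be implicit in that construction. Our counterexamples have to survive in the presence of large cardinals, and they work differently, by copying a given partition into the generic.

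We use several known tools: Woodin's fast function forcing (see Hamkins [00]), the construction of generics between consecutive indiscernibles (Friedman [00], Friedman--Ondrejovi\v c [08]), finite guesses at $0^\#$ (Friedman [90]), and the CUB sets from Jensen's proof of $\diamondsuit^+$. The first clause of our notion of homogeneity is the min-homogeneity of Kanamori--McAloon [87].

\medskip
We begin with some facts about indiscernibles. Let $t$ be a Skolem term and $s\subseteq I$ finite. Take a nonempty tuple $\vec\jmath$ from $I$ above $s$, and let $t[s]=t(s,\vec\jmath)$ if this belongs to $L_{\min\vec\jmath}$, and $t[s]=0$ otherwise. By remarkability the choice of $\vec\jmath$ is immaterial. For $i\in I$, every element of $L_i$ is some $t[s]$ with $s\subseteq i$. An increasing map $\pi:I\to I$ induces an elementary $\pi:L\to L$ with $\pi(t[s])=t[\pi[s]]$.

For $\eta\in I$ call a set {\it $\eta$-small} if it is constructible and has $L$-cardinality at most $\eta$. For finite $u\subseteq I-(\eta+1)$ let $j_0<j_1<\cdots$ be the indiscernibles following $\max(u\cup\{\eta\})$, and put
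\[Y_m(\eta,u)=\text{the Skolem hull in $L_{j_m}$ of }(\eta+1)\cup u\cup\{j_0,\dots,j_{m-1}\}.\]
These sets are $\eta$-small and increase with $m$. Their union contains each $t[s]$ with $s\subseteq(\eta+1)\cup u$. In particular $(\eta^+)^L$ has cofinality $\omega$ in $V$. We write $Y_m(\eta)$ for $Y_m(\eta,\emptyset)$.

\hd{Lemma 6} {\it (a) For $x\in L$ there is a least $s$ under inclusion, written $\supp(x)$, such that $x$ is of the form $t[s]$. For $\pi$ as above, $\supp(\pi(x))=\pi[\supp(x)]$.

(b) If $X$ is $\eta$-small then $\supp(x)\subseteq\eta\cup\supp(X)$ for all $x\in X$. If also $\pi$ is the identity below $\eta$, then $\pi\res X\in L$.

(c) Suppose that $\eta<\theta$ are in $I$ and that the ordertype of $I\cap(\eta,\theta)$ is an infinite cardinal $\kappa$ of $V$. Then $\theta$ can be partitioned into $\kappa$ constructible pieces of $L$-cardinality $\eta$, so that each $\eta$-small set meets only finitely many pieces.}

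\pf{Proof} (a) Suppose $x=t[s]=t'[s']$ and $i\in s-s'$. We eliminate $i$ from $s$. Write $x=t(\vec a,i,\vec b)$. The equation $t[s]=t'[s']$ persists if we spread out the indiscernibles and then move $i$ alone. So, on increasing tuples from $I$, the value of $t(\vec a,y,\vec b)$ does not depend on $y$. Neither does the least $\xi$ with $t(\vec a,\xi,\vec b)=t(\vec a,y,\vec b)$. This $\xi$ is at most $y$, and hence by indiscernibility less than $y$. By remarkability it has the form $t''[\vec a]$, and we may substitute it for $i$. The statement about $\pi$ follows by elementarity.

(b) Let $e$ be the $L$-least enumeration of $X$ in length $|X|^L$. Then $e(\xi)$ is definable from $X$ and $\xi<\eta$, and $\pi(e(\xi))=\pi(e)(\xi)$.

(c) For finite $u\subseteq I\cap(\eta,\theta)$ let $Z_u=\{\xi<\theta\mid\supp(\xi)-(\eta+1)=u\}$. For $i\in I$ above $\eta$ choose increasing maps $\pi_i,\pi_i'$ on $I$ which are the identity below $i$ and differ exactly at $i$. Then $i\in\supp(x)$ iff $\pi_i(x)\ne\pi_i'(x)$.

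Let $X$ be $\eta$-small. By (b), $X$ meets only finitely many $Z_u$, and each $X\cap Z_u$ is constructible. Both $\pi_i$ and $\pi_i'$ send an $\eta$-small set to its pointwise image, so they agree on the set $X\cap Z_u$ when $i\notin u$. Hence $\supp(X\cap Z_u)\subseteq(\eta+1)\cup u$. So $X\cap Z_u$ is an element, and therefore a subset, of some $Y_m(\eta,u)$.

Thus the nonempty sets $Z_u\cap(Y_m(\eta,u)-Y_{m-1}(\eta,u))$, where $Y_{-1}=\emptyset$, partition $\theta$ into $\kappa$ many $\eta$-small pieces with the required finiteness property. To make their size exactly $\eta$, take their products with $\eta$ and apply a constructible bijection $\theta\times\eta\to\theta$. \done

\pf{Proof of Theorem 2} Let $G$ be $P$-generic over $\la L,A\ra$. For $i\in I$ we have $A\cap L_i=t[s\cup\{i\}]$ for some $t$ and $s\subseteq i$. One pair $t,s$ works for unboundedly many $i$, and then by indiscernibility for all $i$ above $s$. So we may fix a regular $\gamma\ge\aleph_2$ such that $L_\gamma$ contains the parameters of $P$, $\la L_i,A\cap L_i\ra\prec\la L,A\ra$ for $i\in I-\gamma$, and $I-\gamma$ is indiscernible in $\la L,A\ra$ over $L_\gamma$.

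For $k<\omega$ and a finite set of ordinals $u$, let $D_k(u)$ be the class defined from $u$ over $\la L,A\ra$ by the $k$th formula, if this is a dense subclass of $P$. Otherwise let $D_k(u)=P$. Let $p_k(u)$ be the $L$-least element of $G\cap D_k(u)$. For finite $s\subseteq I$ put
\[\cl_m(\alpha,s)=\Big(s\cup\bigcup\{\supp(p_k(u))\mid k\le m,\ u\in[\alpha\cup s]^{<\omega}\}\Big)-\alpha.\]

\hd{Lemma 7} {\it If $\alpha\ge\aleph_2$ is a cardinal of uncountable cofinality, then $\cl_m(\alpha,s)$ is finite.}

\pf{Proof} For large $\delta\in I$, the set $X$ of the $p_k(u)$ in question belongs to $M=L[G\cap L_\delta]$ and has size at most $\alpha$ there. As $0^\#$ is not generic over $L$ (Friedman [94], Lemma 1), Covering holds between $L$ and $M$. If $(\alpha^+)^L$ were collapsed in $M$, then by Covering its $M$-cofinality would be $\alpha$, and so $\alpha$ would have cofinality $\omega$ in $V$. Thus $(\alpha^+)^L=(\alpha^+)^M$, and by Covering again $X$ is contained in an $\alpha$-small set. Now apply Lemma 6(b). \done

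Let $C$ be the CUB class of cardinals $\alpha>2^\gamma$ such that $p_k(u)\in L_\alpha$ for all $k$ and all $u\subseteq\alpha$. For $\alpha_0<\alpha_1<\cdots$ in $C$ we define finite sets $a_m\subseteq I\cap[\gamma,\alpha_0)$ and $b_m\subseteq I\cap[\alpha_0,\alpha_1)$. Each is a function of a fixed finite number of the $\alpha_i$. Begin with $a_0=\emptyset$ and $b_0=\{\alpha_0\}$, and let
\begin{gather*}
K_m=a_m(\alpha_0,\alpha_1,\dots)\cup\bigcup_{i\le m}b_m(\alpha_i,\alpha_{i+1},\dots),\\
a_{m+1}=\cl_m(\gamma,K_m)\cap\alpha_0,\qquad b_{m+1}=\cl_m(\alpha_0,K_m)\cap\alpha_1 .
\end{gather*}
(If $\alpha_0$ has cofinality $\omega$, let $b_{m+1}=b_m$ instead.) When $\alpha_0,\dots,\alpha_m$ have uncountable cofinality,
\[ k\le m\ \text{ and }\ u\subseteq\gamma\cup K_m\quad\Longrightarrow\quad\supp(p_k(u))\subseteq\gamma\cup K_{m+1}.\tag{1}\]
Indeed, this support lies below $\alpha_{m+1}$, and its part in $[\gamma,\alpha_0)$ is contained in $a_{m+1}$. For $i\le m$ we have $u\subseteq\alpha_i\cup K_m(\alpha_i,\alpha_{i+1},\dots)$, so its part in $[\alpha_i,\alpha_{i+1})$ is contained in $b_{m+1}(\alpha_i,\alpha_{i+1},\dots)$.

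Fix a cofinal $\omega$-sequence $e_\alpha$ in each $\alpha\in C$ of cofinality $\omega$. Consider the following countably many functions of $\vec\alpha$, all with values below $\alpha_1$.
\begin{enumerate}
\item[(i)] The $j$th element of $a_m$, and the $j$th element of $b_m$ ($0$ if there is none).
\item[(ii)] An integer coding the sizes of $a_{m+1},b_{m+1}$ and the positions of $a_m,b_m$ in them.
\item[(iii)] An ordinal below $2^\gamma$ coding $c_{m,t}=\{u\in[I\cap\gamma]^{<\omega}\mid t[u\cup K_m]\in G\}$.
\item[(iv)] The value $0$ if $\alpha_0$ has uncountable cofinality; otherwise $1$ if $\alpha_1$ does; otherwise a code in $[2,\alpha_0)$ for $(n,e_{\alpha_0}(n))$, where $n$ is least with $e_{\alpha_0}(n)\neq e_{\alpha_1}(n)$.
\end{enumerate}
Add dummy arguments at the top to give them distinct arities, and combine them into one $2$-regressive $f$. The hypothesis, applied over $2^\gamma$, gives ordinals $v_n$ and homogeneous sets $X_n$ of size $n+1$.

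Fix any finite number of these functions and any $N$. For all large $n$ the following holds for tuples from the first $N$ elements of $X_n$. The set $a_m$ is independent of the tuple, and $b_m$ depends only on the least element. The values in (ii) and (iii) are independent of the tuple and of $n$; from now on $c_{m,t}$ denotes this fixed value. The function (iv) is constant. By comparing $(\alpha_0,\alpha_1)$ with $(\alpha_1,\alpha_2)$ we see that its value is $0$, so (1) applies.

By (ii) the finite linear orders $a_0\subseteq a_1\subseteq\cdots$ and $b_0\subseteq b_1\subseteq\cdots$ have well-defined direct limits. By (i) the $v_n$ embed these limits into the ordinals. Let the countable ordinals $\rho$ and $\lambda$ be their ordertypes, and let $\lambda_0=\gamma+\rho$. Identify the first limit with $I\cap[\gamma,i_{\lambda_0})$, and let $a_m^*$ be the copy of $a_m$. For each $\beta$ identify the second limit with $\{i_{\lambda_0+\lambda\cdot\beta+\xi}\mid\xi<\lambda\}$, and let $b_m^*(\beta)$ be the copy of $b_m$. Put $\delta=i_{\lambda_0+\lambda\cdot\omega}$ and
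\begin{gather*}
K_m^*(\beta_0,\dots,\beta_m)=a_m^*\cup b_m^*(\beta_0)\cup\dots\cup b_m^*(\beta_m),\\
g=\{t[u\cup K_m^*(\vec\beta)]\mid m<\omega,\ t\text{ a term},\ u\in c_{m,t},\ \vec\beta\in[\omega]^{m+1}\}.
\end{gather*}
For an increasing map $\sigma$ from $\omega$ or $\ORD$ into $\ORD$, let $\pi_\sigma$ be the embedding of $L_\delta$ or $L$ which fixes $I\cap i_{\lambda_0}$ and sends $i_{\lambda_0+\lambda\cdot\beta+\xi}$ to $i_{\lambda_0+\lambda\cdot\sigma(\beta)+\xi}$ for $\xi<\lambda$. Call a subset of $P\cap L_\delta$ a {\it seed} if its elements are pairwise compatible, it meets $D_k(u)$ for all $k$ and all finite $u\subseteq I\cap\delta$, and it is closed under $\pi_\sigma$ for each increasing $\sigma:\omega\to\omega$ with cofinite range.

We claim that $g$ is a seed. Closure is clear. Given $M$ and $N$, take $n$ large and write $X_n=\{\alpha_0<\alpha_1<\cdots\}$. The order isomorphism
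\[a^*_M\cup\bigcup_{\beta<N}b_M^*(\beta)\ \longrightarrow\ a_M\cup\bigcup_{\beta<N}b_M(\alpha_\beta,\dots)\]
takes $K^*_m(\vec\beta)$ to $K_m(\alpha_{\beta_0},\dots,\alpha_{\beta_m},\dots)$ for $m\le M$ and $\vec\beta\subseteq N$. It preserves truth in $\la L,A\ra$ over $L_\gamma$. Any two elements of $g$ are carried into $G$ by such an isomorphism, so they are compatible conditions. Next, given $k$ and $u$, choose $m\ge k$ with $u\subseteq\gamma\cup K_m^*(0,\dots,m)$. Take $M,N>m+1$ and let $u'$ be the image of $u$. By (1), $p_k(u')=t[u''\cup K_{m+1}]$ for some $t$ and some $u''\in c_{m+1,t}$. Then $t[u''\cup K^*_{m+1}(0,\dots,m+1)]\in g\cap D_k(u)$. This proves the claim.

Now let $g$ be any seed. Let $G^*$ be the upward closure of the union of the sets $\pi_\sigma[g]$, for increasing $\sigma:\omega\to\ORD$. Since $\pi_\sigma(p)$ depends on only finitely many values of $\sigma$, the closure property puts any two elements of this union into a single $\pi_\sigma[g]$. So they are compatible. Every finite subset of $I$ is in the range of some $\pi_\sigma$, so $G^*$ meets every definable dense class. Thus $G^*$ is generic.

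For increasing $\sigma:\ORD\to\ORD$ we have $\pi_\sigma[G^*]\subseteq G^*$, so by the forcing theorem $\pi_\sigma$ lifts to an elementary embedding of $\la L[G^*],\in,G^*,A\ra$. Any two increasing tuples of equal length from $I_{\lambda_0,\lambda}$ are sent to a common tuple by two such embeddings. Hence $G^*$ is $\lambda_0,\lambda$-periodic.

If $H$ is generic over $V$ for the collapse of $\delta$ to $\omega$, the existence of a seed is a $\Sigma^1_1$ statement about a real of $L[0^\#][H]$. So that model contains a seed, from which it defines a periodic generic.

Finally suppose that $A=\emptyset$ and that the parameters are countable ordinals. Their supports lie in a countable initial segment $I_0$ of $I$, which we enumerate in length $\omega$. Repeat the proof with $\gamma=0$ and $C$ above $\aleph_2$, noting that $\cl_m(0,s)$ is trivially finite. Add the $m$th element of $I_0$ to $a_{m+1}$. Let (ii) also record which elements of $a_m$ lie in $I_0$, with their indices in the enumeration. Then $I_0$ is an initial segment of the first direct limit, so for large $M$ the isomorphisms above fix the parameters. The values in (ii) and (iii) are now integers, so the hypothesis is needed only over $\omega$. \done

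The remaining results all come from one construction. For $\beta=\beta_0<\dots<\beta_k$ in $I$ let
\[\tau_k(\beta)=\{(\varphi,\vec\xi)\mid\vec\xi\in\beta^{<\omega},\ L_{\beta_k}\models\varphi(\vec\xi,\beta_0,\dots,\beta_{k-1})\}.\]
This constructible subset of $L_\beta$ depends only on $k$ and $\beta$. The definition of $\tau_0(\beta)$ makes sense for every $L$-inaccessible $\beta$. For $\ell\subseteq L_\beta$ and $\alpha<\beta$ let
\[\ell/\alpha=\{(\varphi,\vec\xi)\mid\vec\xi\in\alpha^{<\omega},\ (\varphi,\vec\xi{}^{\,\frown}\alpha)\in\ell\},\qquad z(\ell)=\{\varphi\mid(\varphi,\emptyset)\in\ell\}.\]
Then $\tau_k(\beta)/\alpha=\tau_{k+1}(\alpha)$ for $\alpha<\beta$ in $I$. The real $z_k=z(\tau_k(\beta))$ is independent of $\beta$, and $0^\#$ is recursive in $\la z_k\mid k<\omega\ra$.

\hd{Definition} Given sets $B_a\subseteq V_{\min a}$, call $X$ {\it $B$-coherent} if $B_b\cap V_{\min a}=B_a$ for all nonempty $a,b\subseteq X$ of the same size with $\min a\le\min b$.

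\hd{Theorem 8} {\it Let $S$ be a class of finite sequences, definable in $L$ without parameters. There is an $L$-forcing $P_S$, also definable without parameters, with the following properties.

(a) In any set-generic extension where $P_S$ has a periodic generic, there is a sequence $\la v_k\mid k<\omega\ra$ with $\la(z_k,v_k)\mid k\le n\ra\in S$ for all $n$.

(b) Let $C$ be CUB. For nonempty finite sets $a=\{\alpha_0<\alpha_1<\cdots\}$ of inaccessibles in $C$, suppose given $B_a\subseteq V_{\alpha_0}$ and, if $|a|\ge2$, $h(a)\in L_{\alpha_1}$. Assume that
\[\la(z_k,h(\alpha_0,\dots,\alpha_{k+1}))\mid k\le n\ra\in S\]
whenever $\{\alpha_0<\dots<\alpha_{n+1}\}$ is $B$-coherent. Assume also that either the $L$-rank of $h(a)$ is bounded by a function of $\min a$, or $V=L[x]$ for a real $x$. Then $P_S$ has a generic.

The same holds, uniformly, over $L[e]$ for a real $e$ set-generic over $L$, with $e$ allowed as a parameter.}

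\pf{Proof} For the last sentence one replaces $L$ and $I$ below by $L[e]$ and its indiscernibles, keeping the same $\tau_k$. So we argue over $L$.

\step{The forcing} We first add a fast function $F$. A condition is a constructible function $p$ on a set of $L$-inaccessibles which is bounded below each $L$-inaccessible. Its values are pairs $p(\alpha)=(\theta_\alpha,\mu_\alpha)$ of $L$-cardinals with $\alpha<\theta_\alpha<\mu_\alpha$, and $\mu_\alpha<\beta$ whenever $\alpha<\beta$ are in $\dom p$. Conditions are ordered by extension. By density, each $L$-inaccessible lies either in $\dom F$ or in an interval $(\alpha,\mu_\alpha]$.

Then we perform a reverse Easton iteration which acts at the members of $\dom F$. It takes direct limits there and at $\ORD$, and inverse limits elsewhere. This completes $P_S$, once we describe the stages. Let $P_\beta$, with generic $G_\beta$, be the part which adds $F\res\beta$ and the stages below $\beta$.

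Let $\beta\in\dom F$, and let $\Lambda_\beta$ be the set of constructible subsets of $L_\beta$. For $Z\in L$ let $J_\beta(Z)$ be the tree of nonempty finite sequences from $Z\times\Lambda_\beta$, and put $J_\beta=J_\beta(\theta_\beta)$. For a node $s$ write $s_k$ for its initial segment of length $k+1$. The {\it label} $\ell(s)\in\Lambda_\beta$ is the second component of the last entry of $s$. Subtrees are closed under initial segments.

Stage $\beta$ forces with $Q_\beta(J_\beta)$ and adds functions $x^\beta_s$, $s\in J_\beta$. Here, for a constructible subtree $J$ of some $J_\beta(Z)$, the forcing $Q_\beta(J)$ is defined in $L[G_\beta]$. Its conditions are the $q=\la q_s\mid s\in J\ra$, with fewer than $\beta$ of the $q_s$ nonempty, which satisfy (A) and (B).
\begin{enumerate}
\item[(A)] Each $q_s$ is a function on a closed bounded subset of $\beta$, and $\dom q_s\subseteq\dom q_{s_k}$ for all $k$. Each $q_s(\alpha)$ is a pair $(\nu,v)$ with $v\in L_\beta$, where $\nu<\theta_\alpha$ if $\alpha\in\dom F$ and $\nu=0$ otherwise.
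\item[(B)] Let $s$ have length $n+1$ and let $\alpha\in\dom q_s\cap\dom F$. Write $q_{s_k}(\alpha)=(\nu_k,v_k)$ and
\[t=\la(0,\tau_0(\alpha)),(\nu_0,\ell(s_0)/\alpha),\dots,(\nu_{n-1},\ell(s_{n-1})/\alpha)\ra\in J_\alpha.\]
If $q_{s_k}\res\alpha=x^\alpha_{t_k}$ for all $k\le n$, then $\la(z(\ell(s_k)),v_k)\mid k\le n\ra\in S$.
\end{enumerate}
The order is end-extension in each coordinate. Constructibly isomorphic labelled trees give isomorphic forcings.

Assume inductively that in $L[G_\beta]$, $\beta$ is inaccessible and the smaller members of $\dom F$ are regular. We can always add a large successor ordinal, with value $(0,v)$ for any choice of the $v$'s, to the domains at the nodes of a subtree of size less than $\beta$. So the generic functions have CUB domains and are pairwise distinct. The generic filter consists of the conditions which are coordinatewise initial segments of them. We need three more facts.

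(Q1) {\it For $\gamma<\beta$, $Q_\beta(J)$ has a dense ${\le}\gamma$-closed subset.} Take the conditions in which each nonempty domain has maximum above $\gamma$. Given a descending sequence of length at most $\gamma$, take unions and add the missing suprema with value $(0,0)$. These suprema are singular, so (B) does not apply to them.

(Q2) {\it If $J'$ is a constructible subtree of $J$, then $Q_\beta(J')$ is a complete subforcing of $Q_\beta(J)$.} Indeed, if $r\le q\res J'$ then $r$ together with $q\res(J-J')$ is a condition.

(Q3) {\it $Q_\beta(J)$ has the $\beta^+$-chain condition.} Two conditions which agree where both are nonempty are compatible, so the $\Delta$-system lemma applies.

The usual factoring arguments now go through. Let $\delta\in\dom F$ and $\mu=\mu_\delta$. Below a condition fixing $F(\delta)$, the forcing is $P_{\delta+1}$, then the fast function above $\mu$, then the tail of the iteration. The first factor has a dense subset of size at most $\mu$. The second is ${\le}\mu$-closed in $L$, hence ${\le}\mu$-distributive over $L[G_{\delta+1}]$ by Easton's Lemma; in particular it does not affect the stages up to $\delta$. The third has a dense ${\le}\mu$-closed subset by (Q1).

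If $\dom F$ is unbounded in $\beta\in\dom F$, this shows that $\beta$ is inaccessible in $L[G_\beta]$. Otherwise the $L$-inaccessibles are bounded in $\beta$ and $G_\beta$ is generic for a forcing of size less than $\beta$, with the same result. By (Q1) and the factoring, $\beta$ stays regular afterwards. This maintains the inductive assumption. The factoring also shows in the standard way (Friedman [00], Chapter 2) that $P_S$ is tame. For $\alpha\in I$ we identify $P_\alpha$ with $P_S\cap L_\alpha$.

\step{Proof of (a)} Let $Y=I_{\lambda_0,\lambda}$ be indiscernible for $\la L[G],\in,G\ra$. We first recall why $Y-\alpha$ is then indiscernible over $L_\alpha$, for each $\alpha\in Y$.

Let $r$ be a definable function on tuples from $Y$ with $r(\vec c)<\min\vec c$. Along successive tuples $r$ cannot decrease, by wellfoundedness. Nor can it increase, since for a large regular $\kappa$ there are $\kappa$ successive tuples below a tuple with minimum $\kappa$. So $r$ is constant. Now suppose that some formula distinguishes two tuples from $Y$ using an ordinal parameter below both. Comparing them with a third, we may assume that the tuples are successive. The least such parameter is then a constant $\xi$. So three successive tuples give the formula three different truth values at $\xi$, which is absurd.

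It follows that $Y\subseteq\dom F$, since if $\xi<\alpha\le\mu_\xi$ with $\alpha\in Y$ then $\mu_\xi$ would bound $Y$.

We define nodes $s^k(\beta)\in J_\beta$ of length $k+1$ and label $\tau_k(\beta)$, for $\beta\in Y$. Each will be uniformly definable from $\beta$ and any $k$ larger members of $Y$. Let $s^0(\beta)=\la(0,\tau_0(\beta))\ra$. Given $s^k$, indiscernibility over $L_\alpha$ yields
\[x^\beta_{s^k(\beta)}\res\alpha=x^\alpha_{s^k(\alpha)}\qquad\text{for $\alpha<\beta$ in $Y$}.\]
So $\alpha$ is in the domain of $x^\beta_{s^k(\beta)}$, and the value $(\nu_k,v_k)$ there does not depend on $\beta$. Let $s^{k+1}(\alpha)=s^k(\alpha)^\frown(\nu_k,\tau_{k+1}(\alpha))$.

Fix $\alpha<\beta$ in $Y$. For $s=s^n(\beta)$, the node $t$ in (B) is $s^n(\alpha)$, and the hypothesis of (B) holds. Hence $\la(z_k,v_k)\mid k\le n\ra\in S$ for all $n$.

\step{Proof of (b)} We build the generic along a sparse CUB class $E\subseteq I$. At $\eta\in E$ the generic functions will be indexed by objects of $V$, which prescribe their values at smaller points of $E$.

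The least element of $E$ is $i_0$. Given $\eta\in E$, choose $\mu_\eta=2^\rho$ with $\rho\ge|V_{\eta+\omega}|$ so large that $C$ meets $(\eta,\mu_\eta)$. In the bounded case also require $h(a)\in L_{\mu_\eta}$ whenever $\min a=\eta$. The next element of $E$ is the least indiscernible $\eta'>\mu_\eta$. Let $E^r$ be the class of regular members of $E$. These are limit points of $E$, so they are inaccessible and belong to $C$.

\step{Step 1: Filters} For each limit point $\eta$ of $E$ we find a filter $\mathcal F_\eta$ of unbounded subsets of $\eta$, containing the final segments of $E\cap\eta$. For each nonempty finite $a\subseteq E^r$, with $\beta=\min a$, we find a CUB set $c(a)\subseteq E\cap\beta$ such that:
\begin{itemize}
\item $c(a)\cap\eta\in\mathcal F_\eta$ for every limit point $\eta\le\beta$ of $c(a)$;
\item $h(\{\alpha\}\cup a)\in L_{\bar\alpha}$ whenever $\alpha<\bar\alpha$ are in $c(a)$ and $\alpha\in E^r$.
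\end{itemize}
In the bounded case let $\mathcal F_\eta$ be generated by the final segments of $E\cap\eta$, and let $c(a)=E\cap\beta$.

Suppose instead that $V=L[x]$. Consider the pairs $\nu,p$ such that $L_\nu[x]\models\mathrm{ZF}^-$ and $L_\nu[x]$ is its own Skolem hull of $\eta\cup\{\eta,p,x\}$. Let $c(\eta,\nu,p)$ be the closed set of $\alpha<\eta$ for which the hull of $\alpha\cup\{\eta,p,x\}$ meets $\eta$ in $\alpha$. If $\nu',p'$ is another such pair and $\nu\le\nu'$, then for large $\alpha$ the hull for $\nu',p'$ includes the hull for $\nu,p$. So $c(\eta,\nu',p')$ is almost contained in $c(\eta,\nu,p)$. We may therefore let $\mathcal F_\eta$ be generated by the final segments of $E\cap\eta$ and of those $c(\eta,\nu,p)$ which are unbounded subsets of $E\cap\eta$.

Given $a$, let $p\subseteq E\cap\beta$ be a CUB set with the second property above. The hull of $\beta\cup\{\beta,p,x\}$ in $L_{\beta^+}[x]$ is some $L_\nu[x]$. Put $c(a)=c(\beta,\nu,p)\subseteq p$. By condensation, $c(a)\cap\eta$ has the form $c(\eta,\bar\nu,\bar p)$ for each $\eta\in c(a)$, as required.

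\step{Step 2: Codes} By recursion on $\eta\in E$, a {\it code at $\eta$} is a function $w$ which assigns three things to each $\alpha\in E\cap\eta$: a {\it tag} in $V_{\alpha+\omega}$; a {\it pointer} $\pt_w(\alpha)$, which is $0$ or a code at $\alpha$; and a {\it value} $v_w(\alpha)\in L_\eta$. Say that $\alpha\in E$, with $i_0<\alpha\le\eta$, is {\it closed} for $w$ if the values of $w$ below $\alpha$ lie in $L_\alpha$. We require that whenever a limit point $\alpha$ of $E$ is closed for $w$, the set of smaller closed points belongs to $\mathcal F_\alpha$.

If $\alpha$ is closed for $w$ then $w\res\alpha$ is a code at $\alpha$. Codes at $\eta$ are subsets of $V_\eta$, so there are fewer than $\mu_\eta$ of them. At a successor point $\eta'$ there are at most $\mu_\eta^{|\eta|}=\mu_\eta$ codes.

For nonempty finite $a\subseteq E^r$ define a code $w(a)$ at $\min a$, by recursion on $\min a$. At $\alpha\in c(a)$ its tag is $(1,B_a\cap V_\alpha)$. If moreover $\alpha\in E^r$, its pointer is $w(\{\alpha\}\cup a)$ and its value is $h(\{\alpha\}\cup a)$. All other entries are $0$. To see that this is a code, let $\eta$ be a limit point of $E$ which is closed for it. If $c(a)$ is unbounded in $\eta$ then $c(a)\cap\eta\in\mathcal F_\eta$, and its elements above $i_0$ are closed. Otherwise $c(a)\cap\eta$ is empty or has a maximum, and a final segment of $E\cap\eta$ consists of closed points.

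We choose a distinguished code $d_\eta$ at each $\eta\in E$. Let $d_{i_0}=\emptyset$, and $d_\eta=w(\{\eta\})$ for $\eta\in E^r$. For other $\eta$ choose a cofinal subset of $E\cap\eta$ of least ordertype $\kappa$ (possibly $1$), with minimum at least $\kappa$. Let $d_\eta$ have tag $(0,\kappa)$ on this set and all other entries $0$. A proper initial segment of that set has ordertype less than $\kappa$. Hence
\[ i_0<\alpha<\eta\ \text{ and }\ d_\eta\res\alpha=d_\alpha\quad\Longrightarrow\quad\alpha,\eta\in E^r.\tag{2}\]

A {\it chain at $\eta$} is a nonempty finite sequence $\vec w=(w_0,\dots,w_n)$ of codes at $\eta$. It {\it reflects at} $\alpha<\eta$ if $\alpha$ is closed for each $w_k$, $w_0\res\alpha=d_\alpha$, and $w_{k+1}\res\alpha=\pt_{w_k}(\alpha)$ for $k<n$. In that case put
\[\vec w^{\,\alpha}=(d_\alpha,\pt_{w_0}(\alpha),\dots,\pt_{w_n}(\alpha)).\]
By recursion on $\eta$, call $\vec w$ {\it valid} if whenever an initial segment $(w_0,\dots,w_k)$ reflects at some $\alpha$, then $(w_0,\dots,w_k)^\alpha$ is a valid chain at $\alpha$ and $\la(z_j,v_{w_j}(\alpha))\mid j\le k\ra\in S$.

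Let $T_\eta$ be the set of valid chains at $\eta$. Validity passes to initial segments, and to restrictions to common closed points. The set $T_\eta$ is infinite, since a chain whose first code has only zero entries never reflects.

\hd{Lemma 9} {\it The chain $(d_\eta)$ is valid for every $\eta\in E$.}

\pf{Proof} For $\eta\notin E^r$ this follows from (2). Call a finite $X\subseteq E^r$ {\it uniform} if $w(b)\res\min a=w(a)$ for all nonempty $a,b\subseteq X$ of the same size with $\min a\le\min b$. The tags show that uniform sets are $B$-coherent. For uniform $X=\{\beta_0<\dots<\beta_n\}$ put $b_k=\{\beta_0,\dots,\beta_k\}$. We show by induction on $\beta_0$ that the {\it chain of $X$}, namely $(w(b_0),\dots,w(b_n))$, is valid. The case $n=0$ is what we want.

Initial segments of $X$ are uniform, so we need only consider an $\alpha$ at which the whole chain reflects. By (2), $\alpha\in E^r$. Put $a_0=\{\alpha\}$ and $a_{k+1}=\{\alpha\}\cup b_k$. Then $w(b_0)\res\alpha=w(a_0)$. Suppose that $w(b_k)\res\alpha=w(a_k)$. The nonzero tags of $w(a_k)$ are cofinal in $\alpha$, so $\alpha\in c(b_k)$. Thus the pointer and value of $w(b_k)$ at $\alpha$ are $w(a_{k+1})$ and $h(a_{k+1})$. If $k<n$, reflection now gives $w(b_{k+1})\res\alpha=w(a_{k+1})$. So these statements hold for all $k\le n$.

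If $b\subseteq X$ has size $k+1$ then $w(b)$ agrees with $w(b_k)$ below $\beta_0$. Therefore $w(b)\res\alpha=w(a_k)$ and $w(\{\alpha\}\cup b)=w(a_{k+1})$. So $\{\alpha\}\cup X$ is uniform. Its chain is $(w(b_0),\dots,w(b_n))^\alpha$, which is valid by induction. Finally $\la(z_k,h(a_{k+1}))\mid k\le n\ra\in S$, since $\{\alpha\}\cup X$ is $B$-coherent. \done

\step{Step 3: Indexing} For $\eta\in E$ choose $\theta_\eta\in I$ so that $I\cap(\eta,\theta_\eta)$ has ordertype $|T_\eta|$. Then $\theta_\eta<\mu_\eta$. By Lemmas 6(c) and 9 there is a bijection $\phi_\eta:T_\eta\times\eta\to\theta_\eta$ such that each $\phi_\eta(\vec w,\cdot)$ is constructible, each $\eta$-small set meets the ranges of only finitely many of these maps, and $\phi_\eta((d_\eta),0)=0$. Using $\phi_\eta$ we regard a node of $J_\eta$ as a sequence of triples $(\vec w,\xi,\ell)\in T_\eta\times\eta\times\Lambda_\eta$.

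The {\it sort} of such a triple is $(\vec w,m)$, where $m$ is least with $\ell\in Y_m(\eta)$. For a finite set $U$ of sorts, let $N_\eta(U)$ be the subtree of nodes whose entries all have sorts in $U$. It is $\eta$-small. By numbering the finitely many chains in $U$, we may also view it as a constructible subtree of $J_\eta(\omega\times\eta)$. Every $\eta$-small subset of $J_\eta$ is contained in some $N_\eta(U)$. Since $P_\eta$ has size $\eta$, (Q3) shows that each maximal antichain of $Q_\eta(J_\eta)$ is contained in some $Q_\eta(N_\eta(U))$. With (Q2) this gives:
\[\text{$\la x_s\mid s\in J_\eta\ra$ is generic over $L[G_\eta]$ iff its restriction to each $N_\eta(U)$ is.}\tag{3}\]

The {\it main node} of $(w_0,\dots,w_n)\in T_\eta$ is $\la((w_0,\dots,w_k),0,\tau_k(\eta))\mid k\le n\ra$.

For $\alpha<\eta$ in $E$ let $\pi_{\alpha\eta}:L\to L$ fix $I\cap\alpha$ and map $I-\alpha$ onto $I-\eta$. It sends $\tau_k(\alpha)$ to $\tau_k(\eta)$ and $Y_m(\alpha)$ to $Y_m(\eta)$. Call $\alpha$ {\it good} for $s\in J_\eta$ if $\alpha$ is closed for all codes occurring in $s$, restriction to $\alpha$ is injective on these codes, and each $\xi$ and $\ell$ in $s$ is in the range of $\pi_{\alpha\eta}$. In that case define $s|\alpha\in J_\alpha$ by restricting the codes to $\alpha$ and replacing each $\ell$ by $\pi_{\alpha\eta}^{-1}(\ell)=\ell\cap L_\alpha$. By injectivity, $s$ is a main node iff $s|\alpha$ is. Put
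\[\val(s,\alpha)=\big(\phi_\alpha(\vec w^{\,\alpha},0),\,v_{w_n}(\alpha)\big)\]
if $s$ is the main node of a chain $\vec w=(w_0,\dots,w_n)$ which reflects at $\alpha$. Otherwise put $\val(s,\alpha)=(0,0)$.

A point $\alpha$ good for $s$ is good for each $s_k$. A smaller point $\bar\alpha$ is good for $s$ iff it is good for $s|\alpha$, and then $(s|\alpha)|\bar\alpha=s|\bar\alpha$ and $\val(s|\alpha,\bar\alpha)=\val(s,\bar\alpha)$.

We now construct increasing generics $G_{\eta+1}$, by recursion on $\eta\in E$, so that $F(\eta)=(\theta_\eta,\mu_\eta)$ and
\[x^\eta_s\res(\alpha+1)=x^\alpha_{s|\alpha}\cup\{(\alpha,\val(s,\alpha))\}\quad\text{whenever $\alpha$ is good for $s\in J_\eta$.}\tag{4}\]
For $\eta=i_0$ there are only countably many dense sets to meet, and (4) is vacuous.

\step{Step 4: Limit points} Let $\eta$ be a limit point of $E$ and let $G_\eta$ be generated by the earlier generics. A constructible dense subset of $P_\eta$ has the form $\pi_{\alpha\eta}(D)$ for some $\alpha\in E\cap\eta$. Now $G_\alpha$ meets $D$, and $D\subseteq\pi_{\alpha\eta}(D)$. So $G_\eta$ is generic. Each $\pi_{\alpha\eta}$ fixes the elements of $G_\alpha$, so it lifts to an elementary map $L[G_\alpha]\to L[G_\eta]$.

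Finitely many codes at $\eta$ have unboundedly many common closed points, because $\mathcal F_\eta$ is a filter. So each node $s$ has unboundedly many good points. Let $x^\eta_s$ be the union of the $x^\alpha_{s|\alpha}$ over these points. Then (4) holds.

To verify (3), let $D\in L[G_\eta]$ be dense in $Q_\eta(N_\eta(U))$. Choose a common closed point $\alpha$ of the codes in $U$, so large that it separates them and $D=\pi_{\alpha\eta}(\bar D)$ for some $\bar D$. Let $\bar U$ result from restricting the chains in $U$ to $\alpha$. With the chains numbered alike, $\pi_{\alpha\eta}$ sends $N_\alpha(\bar U)$ to $N_\eta(U)$, and $\pi_{\alpha\eta}(\bar s)|\alpha=\bar s$ for $\bar s\in N_\alpha(\bar U)$. The generic at $\alpha$ contains some $q\in\bar D$. This $q$ has fewer than $\alpha$ nonempty coordinates, each bounded in $L_\alpha$. So $\pi_{\alpha\eta}(q)$ simply places $q_{\bar s}$ at the node $\pi_{\alpha\eta}(\bar s)$. By (4) it lies in the filter determined by $x^\eta$, and it belongs to $D$.

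\step{Step 5: Successor points} Suppose that $G_{\eta+1}$ is given. Let $\mu=\mu_\eta$ and $\beta=\eta'$, and let $\beta^*$ be the next indiscernible after $\beta$. Then $L_{\beta^*}$ is covered by the countably many $\mu$-small sets $Y_m(\mu,\{\beta\})$. Suppose that $K$ is generic over $L$ for a forcing in $L_{\beta^*}$, and that $R\in L_{\beta^*}[K]$ is ${\le}\mu$-distributive in $L[K]$. Then $R$ has a generic over $L[K]$: at the $m$th step of a descending $\omega$-sequence, meet all open dense sets which have names in $Y_m(\mu,\{\beta\})$.

Apply this to the fast function between $\mu$ and $\beta$, and then to the iteration on that interval, to obtain $G_\beta$. Apply it once more to obtain a generic $x^*$ for $Q_\beta(J_\beta(\beta^3))$ over $L[G_\beta]$. We shall select the $x^\beta_s$ from among the functions of $x^*$.

Let $s\in J_\beta$. If $s$ has a good point then it has a largest one, $\alpha(s)$, namely the largest common closed point below $\beta$ of its codes. Let $y_s$ be the right side of (4) for $\alpha=\alpha(s)$. If $s$ has no good point let $y_s=\emptyset$. By induction, $y_s$ satisfies (4) at all good points. So it suffices to make $x^\beta_s$ end-extend $y_s$.

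\hd{Claim} {\it For each finite $U$, $\la y_s\mid s\in N_\beta(U)\ra$ is a condition in $Q_\beta(N_\beta(U))$.}

\pf{Proof of Claim} Where defined, $\alpha(s)$ depends only on the set of chains occurring in $s$, so there are finitely many cases. In each case the map $s\mapsto s|\alpha$ is constructible, with $\alpha$-small domain, by Lemma 6(b). Also $\val(s,\alpha)=(0,0)$ except at finitely many main nodes. So the sequence belongs to $L[G_{\eta+1}]$ and has at most $\eta$ nonempty coordinates.

Fix $s$ of length $n+1$ with $y_s\ne\emptyset$, and let $\alpha=\alpha(s)$. Each $y_{s_k}$ satisfies (4) at $\alpha$. So (A), and (B) at points below $\alpha$, are inherited from $x^\alpha$. Here we use that $z(\ell)$ and $\ell/\bar\alpha$, for $\bar\alpha<\alpha$, depend only on $\ell\cap L_\alpha$.

Suppose that the hypothesis of (B) holds at $\alpha$. The functions of $x^\alpha$ are distinct, so $s_k|\alpha=t_k$ for $k\le n$. We show by induction that $s_k$ is the main node of a chain which reflects at $\alpha$. This holds for $k=0$, because $t_0$ is the main node of $(d_\alpha)$. Suppose it holds for $k<n$, with chain $\vec w$. Then $\nu_k=\phi_\alpha(\vec w^{\,\alpha},0)$ and $\ell(s_k)/\alpha=\tau_{k+1}(\alpha)$, so $t_{k+1}$ is the main node of $\vec w^{\,\alpha}$. Hence $s_{k+1}$ is a main node. Its chain extends $\vec w$ and restricts to $\vec w^{\,\alpha}$, which means that it reflects at $\alpha$.

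For $k=n$, the validity of the chain gives the conclusion of (B). \done

For $s\in J_\beta$ let $\rho(s)$ list the distinct sorts occurring in $s$, in order of first occurrence. There are at most $\mu$ sorts. So we may fix an injection $\iota$ into $\beta$ of the set of pairs $(\rho,\vec w)$, where $\rho$ is such a list and $\vec w\in T_\beta$. Given ordinals $\zeta(\rho)<\beta$, define $\varepsilon(s)\in J_\beta(\beta^3)$ by replacing the $k$th entry $(\vec w,\xi,\ell)$ of $s$ with
\[\big((\iota(\rho(s_k),\vec w),\ \zeta(\rho(s_k)),\ \xi),\ \ell\big).\]
The map $\varepsilon$ is an embedding of labelled trees, and it is constructible on each $N_\beta(U)$.

We choose $\zeta(\rho)$ by recursion on the length of $\rho$, so that $x^*_{\varepsilon(s)}$ end-extends $y_s$ whenever $\rho(s)=\rho$. Suppose this has been done for the proper initial segments of $\rho$. By the Claim, the $y_r$ belonging to these initial segments, placed at the nodes $\varepsilon(r)$, form a condition $q_0$. It lies in the generic filter of $x^*$. Given $q\le q_0$, take an ordinal $\zeta$ not mentioned in any node at which $q$ is nonempty. With $\zeta$ in the role of $\zeta(\rho)$, add to $q$ the function $y_s$ at $\varepsilon(s)$, for each $s$ with $\rho(s)=\rho$. These nodes were unused, so the result is a condition by the Claim and the argument for (Q2). By genericity a suitable $\zeta(\rho)$ exists.

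Put $x^\beta_s=x^*_{\varepsilon(s)}$. This system is generic by (Q2) and (3), and it satisfies (4).

This completes the recursion. Since $L_\eta\prec L$ for $\eta\in E$, the union of the $G_\eta$ generates a $P_S$-generic. \done

\pf{Proof of Theorem 4} Let $S$ consist of the finite sequences of pairs whose second components are strictly decreasing ordinals, and let $P=P_S$. Part (a) is immediate from Theorem 8(a).

For (b), let $C$ be a CUB class with no completely ineffable member. Recall that $\beta$ is {\it completely ineffable} if there is a nonempty upward closed family $R$ of stationary subsets of $\beta$ such that every $2$-colouring of the pairs from a member of $R$ has a homogeneous set in $R$.

Fix an inaccessible $\beta\in C$. A {\it list} is a sequence $\la A_\xi\mid\xi<\beta\ra$ with $A_\xi\subseteq\xi$. Let $R_0$ be the family of stationary subsets of $\beta$. Let $R_{\iota+1}$ consist of those $X\in R_\iota$ such that for every list there is $A\subseteq\beta$ with $\{\xi\in X\mid A_\xi=A\cap\xi\}\in R_\iota$. Take intersections at limits. The eventual value of this sequence is empty. Otherwise it would witness complete ineffability: given a colouring, use the list $A_\xi=\{\bar\xi<\xi\mid\{\bar\xi,\xi\}$ has colour $1\}$, and then a second list to decide whether $\xi\in A$.

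So each $X\subseteq\beta$ has a {\it rank}, the least $\iota$ with $X\notin R_\iota$, and it is less than $(2^\beta)^+$. For stationary $X$ choose a list such that every set $\{\xi\in X\mid A_\xi=A\cap\xi\}$ has smaller rank than $X$, and put $K=\emptyset$. For nonstationary $X$ choose any list, and a CUB set $K$ disjoint from $X$.

For nonempty finite sets $a$ of inaccessibles in $C$ we define $X(a)\subseteq\min a$. Write $A(a)$ and $K(a)$ for the list and the set chosen for $X(a)$ at $\min a$. Let $X(\{\beta\})=\beta$, and for $\beta<\min a$ let
\[X(\{\beta\}\cup a)=\{\xi\in X(a)\cap\beta\mid A(a)_\xi=A(a)_\beta\cap\xi\}.\]
Let $h(a)$ be the rank of $X(a)$; it is bounded by a function of $\min a$. Let $B_a$ be the disjoint sum of $X(a)$, $K(a)$, the list $A(a)$ viewed as a set of pairs, and, if $|a|\ge 2$, the set $A(a-\{\beta\})_\beta$ where $\beta=\min a$.

Let $H=\{\alpha_0<\dots<\alpha_{n+1}\}$ be $B$-coherent. We first note that $\alpha\in X(a)$ whenever $a\subseteq H$ and $\alpha\in H\cap\min a$. This follows by induction on $|a|$, since coherence for $\{\alpha\}\cup a'$ and $\{\beta\}\cup a'$ gives $A(a')_\alpha=A(a')_\beta\cap\alpha$.

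Let $a_k=\{\alpha_0,\dots,\alpha_k\}$, and for $k\le n$ let $b_k=\{\alpha_1,\dots,\alpha_{k+1}\}$. If $X(a_k)$ were nonstationary then $K(b_k)\cap\alpha_0=K(a_k)$ would be unbounded in $\alpha_0$. Then $\alpha_0\in K(b_k)\cap X(b_k)$, which is impossible. So $X(a_k)$ is stationary. By coherence,
\[X(a_{k+1})=\{\xi\in X(a_k)\mid A(a_k)_\xi=A(b_k)_{\alpha_0}\cap\xi\},\]
so $h(a_{k+1})<h(a_k)$. Theorem 8(b) now gives a generic. \done

\pf{Proof of Corollary 5} Work over a countable model of the hypothesis. An $\omega$-Erd\H os cardinal remains so in $L[0^\#]$. Let $\kappa$ be the least one there and let $M=L_\kappa[0^\#]$. Small forcing preserves $\omega$-Erd\H os cardinals, so $\ORD$ is $\omega$-Erd\H os in every set-generic extension of $M$. By Proposition 1 and Theorems 2 and 4(a), no such extension defines a $P$-generic.

Force over $M$ to add a CUB class of singular cardinals, which adds no sets. Then code this class and $0^\#$ by a real, using Jensen's Coding Theorem (Beller--Jensen--Welch [82]). The resulting model of ZFC has a definable wellordering and a definable CUB class without inaccessibles. By Theorem 4(b), applied to its definable classes, it defines a $P$-generic. Its $L[0^\#]$ is $M$. \done

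\pf{Proof of Theorem 3} Both ``if'' directions follow from Theorem 2.

For the converse in (b), let $g$ be generic over $L[0^\#]$ for a set forcing $R$. Suppose that $C,f$ witness in $L[0^\#][g]$ that $\ORD$ is not finitely Erd\H os over $\gamma$. Let $T$ be the set of $\gamma$-patterns of traces of homogeneous sets. Call a set of $\gamma$-patterns {\it barren} if no $\omega$-sequence of ordinals has the patterns of all its nonempty initial segments in that set. So $T$ is barren. Barrenness says that certain trees, one for each bound on the ordinals, are wellfounded. Hence it is absolute to outer models. Fix $r\in g$ and a name $\dot T$ for $T$ such that $r$ forces $\dot T$ to be barren.

Choose $\delta>\gamma$ so that $L_\delta[0^\#]$ contains $R$, $\dot T$ and all subsets of $R$ in $L[0^\#]$. The triple $(R,r,\dot T)$ is specified by its position $\zeta$ in the canonical wellordering, and we may assume $\zeta<\delta$. Code a surjection $\omega\to\delta$ by the real $e$ consisting of the induced prewellordering of $\omega$ and the least indices of $\gamma$ and $\zeta$. Such an $e$ uniformly gives an enumeration of the $\gamma$-patterns in length $\omega$.

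Call $t\in2^\omega$ {\it correct for $e$} if, under this enumeration, it is the characteristic function of $\dot T^{g'}$ for some $g'\ni r$ which is $R$-generic over $L_\delta[0^\#]$. Such a $g'$ is generic over $L[0^\#]$, so a correct $t$ describes a barren set. A copy of $L_\delta[0^\#]$ can be built along $e$, so correctness is $\Sigma^1_1$ in $t,e,0^\#$, uniformly for all such $e$. Thus there is a recursive predicate $\Psi$ such that $t$ is correct for $e$ iff
\[\exists y\in\omega^\omega\ \forall n\ \Psi\big(e\res n,\ \la z_k\cap n\mid k<n\ra,\ t\res n,\ y\res n\big).\]

In $L[e]$ let $S$ consist of the sequences $\la(z_k',(\xi_k,t_k,y_k))\mid k\le n\ra$, with $z_k'\subseteq\omega$, $\xi_k\in\ORD$, $t_k<2$ and $y_k<\omega$, such that:
\begin{itemize}
\item $\Psi$ holds of $e,z',t,y$ at each length up to $n$;
\item $t_j=1$ whenever $j\le n$ and the $j$th pattern is that of a nonempty initial segment of $\la\xi_0,\dots,\xi_n\ra$.
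\end{itemize}
Let $P$ be the $L$-forcing which collapses $\delta$ to $\omega$, producing $e$, and then forces with $P_S$ over $L[e]$. Its parameters are $\delta,\gamma,\zeta$.

Suppose that $P$ had a periodic generic in some set-generic extension, and let $e$ come from that generic. A final segment of the periodic class consists of Silver indiscernibles for $L[e]$, so Theorem 8(a) applies. It yields a correct $t$ together with an $\omega$-sequence of ordinals all of whose patterns lie in the set described by $t$. This contradicts barrenness.

On the other hand, let $e$ come from a collapse generic over $L[0^\#][g]$. Work in $L[0^\#][g][e]$, which has the form $L[x]$ for a real $x$. Let $t$ describe $T$ and let $y$ witness its correctness. Put
\[h(\alpha_0,\dots,\alpha_{k+1})=\big(f(\alpha_0,\dots,\alpha_{k+1}),\,t(k),\,y(k)\big).\]
Let $B_a$ be the disjoint sum of two sets. The first is the graph of $\alpha\mapsto f(\{\alpha\}\cup a)$ on $C\cap\min a$. The second is the ordinal $f(a)+1$ if $|a|\ge2$ and $f(a)<\min a$, and is empty otherwise. These two parts ensure that a $B$-coherent set satisfies the two clauses of homogeneity. So the traces of its initial segments have patterns in $T$, and the hypothesis of Theorem 8(b) holds. Hence $P$ has a generic, and the Periodicity Conjecture fails in $L[0^\#][g][e]$.

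For (a), run the same argument with $R$ trivial and $\gamma=\omega$. Now $T$ is hereditarily countable, so $\delta$ can be taken countable. A collapse generic over $L$ then exists in $L[0^\#]$, and we apply Theorem 8(b) in $L[0^\#]$ itself. \done

\hd{Remark} In an arbitrary $V$ we may take $g$ and $e$ generic over $V$. So if the Periodicity Conjecture holds in all set-generic extensions of $V$, then $\ORD$ is finitely Erd\H os in all set-generic extensions of $L[0^\#]$, with their definable classes. The two sides of Theorem 3(b) are therefore equiconsistent over the theory in which we work. We have not proved them equivalent when $V\ne L[0^\#]$.

\hd{Questions} (a) Does Theorem 3(b) hold without the assumption $V=L[0^\#]$?

(b) If the Periodicity Conjecture holds in $L[0^\#]$ itself, must $\ORD$ be finitely Erd\H os there over every uncountable $\gamma$?

(c) Can the conclusion of Corollary 5 be obtained from the consistency of ZFC $+$ ``$0^\#$ exists'' alone?

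\bigskip
\begin{center}{\bf References}\end{center}

\rf Beller--Jensen--Welch [82] \ {\it Coding the Universe}, London Mathematical Society Lecture Note Series 47.

\rf Friedman [90] \ {\it The $\Pi^1_2$-Singleton Conjecture}, Journal of the AMS {\bf 3}.

\rf Friedman [94] \ {\it The Genericity Conjecture}, Journal of Symbolic Logic {\bf 59}; arXiv math/9211203.

\rf Friedman [98] \ {\it Generic Saturation}, Journal of Symbolic Logic {\bf 63}; arXiv math/9609202.

\rf Friedman [00] \ {\it Fine Structure and Class Forcing}, de Gruyter.

\rf Friedman [02] \ {\it $0^\#$ and Inner Models}, Journal of Symbolic Logic {\bf 67}.

\rf Friedman--Ondrejovi\v c [08] \ {\it The Internal Consistency of Easton's Theorem}, Annals of Pure and Applied Logic {\bf 156}.

\rf Gitman [11] \ {\it Ramsey-like Cardinals}, Journal of Symbolic Logic {\bf 76}; arXiv 0801.4723.

\rf Gitman--Schindler [18] \ {\it Virtual Large Cardinals}, Annals of Pure and Applied Logic {\bf 169}.

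\rf Hamkins [00] \ {\it The Lottery Preparation}, Annals of Pure and Applied Logic {\bf 101}.

\rf Kanamori--McAloon [87] \ {\it On G\"odel Incompleteness and Finite Combinatorics}, Annals of Pure and Applied Logic {\bf 33}.

\end{document}
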